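\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\intT}{\int_{\mathbb{T}}}
\newcommand{\QT}{\overline{Q_T}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of classical solvability for one-dimensional first-order
mean field games and the planning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mimikos-Stamatopoulos and Mu\~noz on
classical solutions to one-dimensional, local, first-order mean field games and
to the planning problem. The Hamiltonian need not be separated, and it need not
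blow up at small densities. We take the cumulative distribution function of the
players as the unknown. The maximum principle then bounds the density, one
explicit barrier bounds the flux, and one fixed point argument, built on a linear
Dirichlet problem, solves both systems. The proof needs fewer hypotheses than the
original one. In particular, the Hamiltonian need not have polynomial growth.
\end{abstract}

\noindent\textit{\small MSC: 35Q89, 35B65, 35J62, 35B50.}

\noindent\textit{\small Keywords: mean field games; planning problem; quasilinear
elliptic equations; maximum principle; barriers; Leray--Schauder theorem.}

\tableofcontents

\section{Introduction}

The aim of this paper is to give a simple proof that first-order mean field games
with local coupling have smooth solutions in one space dimension. We treat
together the system with a terminal cost,
\begin{equation}\tag{MFG}\label{MFG}
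\begin{cases}
-u_t+H(u_x,m)=0 & \text{in } Q_T=\T\times(0,T),\\
m_t-(mH_p(u_x,m))_x=0 & \text{in } Q_T,\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=g(m(\cdot,T)) & \text{on } \T,
\end{cases}
\end{equation}
and the planning problem,
\begin{equation}\tag{MFGP}\label{MFGP}
\begin{cases}
-u_t+H(u_x,m)=0 & \text{in } Q_T,\\
m_t-(mH_p(u_x,m))_x=0 & \text{in } Q_T,\\
m(\cdot,0)=m_0,\quad m(\cdot,T)=m_T & \text{on } \T.
\end{cases}
\end{equation}
Here $\T=\R/\mathbb{Z}$, the data $m_0$ and $m_T$ are positive probability
densities, $g$ is increasing, and $H(p,m)$ is convex in $p$ and decreasing in $m$.

These systems come from the theory of Lasry and Lions \cite{LL} and of Huang,
Malham\'e, and Caines \cite{HMC}, in which $u$ is the value function of a typical
player and $m$ is the density of the population. Lions \cite{Lions} observed that
eliminating $m$ leaves a quasilinear elliptic equation for $u$ in space-time, with
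nonlinear oblique boundary conditions. On this basis, classical solutions were
constructed in every dimension by Mu\~noz \cite{Mu1,Mu2} for \eqref{MFG}, and by
Porretta \cite{Por} for \eqref{MFGP} with a separated Hamiltonian. These results
require $H(p,m)\to+\infty$ as $m\to0^+$. Mimikos-Stamatopoulos and Mu\~noz
\cite[Thm.~1.1]{MM} then showed that no such condition is needed in one dimension.

We prove their theorem in the following form. The assumptions are listed in
Section~\ref{sec:assumptions}, where we check that they follow from those
of \cite{MM}.

\begin{thm}\label{thm:main}
Fix $T>0$ and $\alpha\in(0,1)$. Under assumptions (M), (H), (G), and (E):
\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{MFGP} has a classical solution
$(u,m)\in C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$. Every other classical
solution has the form $(u+c,m)$ with $c\in\R$.
\item Problem \eqref{MFG} has exactly one classical solution, and it belongs to
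$C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$.
\end{enumerate}
\end{thm}

The only previous proof that we know is the one in \cite{MM}, which works with
Lions' equation. It bounds $m$ through a displacement convexity identity, in the
spirit of Gomes and Seneci \cite{GS}. It bounds the oscillation of $u$ with the
Hopf--Lax formula, and $Du$ by a Bernstein computation. Existence for \eqref{MFG}
then comes from the theory of nonlinear oblique problems and the method of
continuity. The linearization of \eqref{MFGP} is not invertible, so that problem
is reached by penalizing the terminal condition, estimating the penalized
solutions, and passing to two successive limits.

We use none of these steps. Our unknown is the potential $\varphi$ given by
\[
\varphi_x=m,\qquad \varphi_t=j:=mH_p(u_x,m),
\]
and we call $j$ the flux. The potential solves an elliptic equation
$\Tr(A(D\varphi)D^2\varphi)=0$, and the proof rests on three observations.
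\begin{enumerate}[label=(\arabic*)]
\item The density and the flux are derivatives of $\varphi$, so both obey the
maximum principle. This gives the upper and lower bounds on $m$.
\item The increment $\varphi(\cdot,t)-\varphi(\cdot,0)$ has oscillation at most
$1$, because the total mass is $1$. With a barrier, this turns a bound on the flux
at \emph{one} point of $\{t=0\}$ into a bound on all of $\{t=0\}$. Any critical
point of $u(\cdot,0)$ is such a point, so we never estimate $u$ itself.
\item Prescribing the density at $t=0$ or $t=T$ is a Dirichlet condition for
$\varphi$, up to a constant that is fixed by $\intT u_x=0$. The terminal cost
expresses $\varphi_{xx}(\cdot,T)$ in terms of $D\varphi(\cdot,T)$. This is a
compact perturbation of a Dirichlet condition, so one fixed point argument covers
both problems.
\end{enumerate}

Section~\ref{sec:density} derives the equation for $\varphi$ and bounds the
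density. Section~\ref{sec:flux} bounds the flux. In Section~\ref{sec:existence} we
state the textbook results that we need and prove Theorem~\ref{thm:main}. The
theorems of \cite{MM} on weak solutions and long time behavior are not discussed.

The potential itself is not new. Bakaryan, Ferreira, and Gomes \cite{BFG} used it
to construct weak solutions of planning problems; see also \cite{ABGU}. For
$H=\frac12p^2-f(m)$, its elliptic equation appears in Cardaliaguet, Mu\~noz, and
Porretta \cite[Sec.~3.1]{CMP}, who also apply the maximum principle to the
derivative of the Lagrangian flow. This is the closest precedent for~(1). The
bounds on $m$ that we recover are those of \cite[Cor.~3.2, Prop.~4.1]{MM}, and the
sign of $g'$ enters our flux estimate much as it enters \cite[Prop.~4.3]{MM}.
Logarithmic barriers under a quadratic growth condition, and their use with the
Leray--Schauder theorem, are classical \cite[Chs.~11 and~14]{GT}. Uniqueness is
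proved by the monotonicity argument of Lasry and Lions \cite{LL} (see \cite{LS}
for non-separated Hamiltonians). What we add is the estimate in~(2) and the
construction in~(3).

\subsection*{Notation}
We write $\QT=\T\times[0,T]$, $\partial Q_T=\T\times\{0,T\}$, and
$D=(\partial_x,\partial_t)$. Functions on $\QT$ are identified with functions on
$\R\times[0,T]$ that are $1$-periodic in $x$. The norm of the H\"older space
$C^{k,\beta}$ is $\|\cdot\|_{k,\beta}$. A \emph{classical solution} is a pair
$(u,m)\in C^2(\QT)\times C^1(\QT)$ that satisfies the system pointwise. Since $H$
is defined only for positive densities, this includes the requirement $m>0$.

\section{Assumptions}\label{sec:assumptions}

The following hypotheses hold throughout. Conditions on $m_T$ concern only
\eqref{MFGP}, and conditions on $g$ concern only \eqref{MFG}.

\begin{itemize}
\item[(M)] (The densities) $m_0,m_T\in C^{2,\alpha}(\T)$ are positive, and
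$\intT m_0=\intT m_T=1$.

\item[(H)] (The Hamiltonian) $H\in C^4(\R\times(0,\infty))$, $H_{pp}>0$, and
$H_p(\cdot,m)$ maps $\R$ onto $\R$ for every $m>0$. For some continuous
function $\overline C:(0,\infty)\to(0,\infty)$,
\begin{equation}\tag{H1}\label{H1}
|H_m|\,H_{pp}\le \overline C(m)\,(1+H_p^2).
\end{equation}

\item[(G)] (The terminal cost) $g\in C^3((0,\infty))$ and $g'>0$.

\item[(E)] (Ellipticity) On $\R\times(0,\infty)$, we have
$-4mH_mH_{pp}>m^2H_{mp}^2$.
\end{itemize}

We fix an interval $I=[\underline m,\overline m]\subset(0,\infty)$ and a number
$\Lambda>0$ such that
\begin{equation}\label{eq:data}
m_0(x),\,m_T(x)\in I,\qquad |m_0'(x)|,\,|m_T'(x)|\le\Lambda
\qquad\text{for all }x\in\T.
\end{equation}
Note that $1\in I$.

\begin{rmk}
Theorem~\ref{thm:main} contains \cite[Thm.~1.1]{MM}. That result assumes (M),
(G), at least as much smoothness of $H$, and, among other conditions,
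\begin{gather*}
\tfrac1{C_0}(1+|p|)^{\gamma-2}\le H_{pp}\le C(m)(1+|p|)^{\gamma-2},\qquad
0<-H_m\le C(m)(1+|p|)^{\gamma},\\
-4mH_mH_{pp}\ge\big(1+\tfrac1{C_0}\big)m^2H_{mp}^2,
\end{gather*}
where $\gamma>1$, $C_0>0$, and $C(\cdot)$ is continuous. The last inequality
implies (E), because its left side is positive. Integrating the lower bound for
$H_{pp}$ gives
\[
|H_p(p,m)-H_p(0,m)|\ge\frac{(1+|p|)^{\gamma-1}-1}{C_0(\gamma-1)}.
\]
Hence $H_p(\cdot,m)$ is onto. Together with
$|H_m|H_{pp}\le C(m)^2(1+|p|)^{2\gamma-2}$, this also yields \eqref{H1}.

We do not need the hypotheses of \cite{MM} on $pH_p-H$, $H_{ppp}$, $H_{mm}$,
$pH_{mp}$, $H_{mmp}$, and $H_{mpp}$. For example, $H=\cosh p-f(m)$, with $f$ smooth
and $f'>0$, satisfies (H) and (E).
\end{rmk}

\section{The potential and estimates on the density}\label{sec:density}

By (H), the map $(p,m)\mapsto(m,mH_p(p,m))$ is a $C^3$ diffeomorphism from
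$\R\times(0,\infty)$ onto $(0,\infty)\times\R$. We may therefore define a $C^3$
function $P$, strictly increasing in $j$, by
\[
p=P(m,j)\iff j=mH_p(p,m).
\]
Evaluating the derivatives of $H$ at $(P(m,j),m)$, we set
\[
A(m,j)=\begin{pmatrix}a&-b\\-b&1\end{pmatrix},\qquad
a=H_p^2+mH_pH_{mp}-mH_mH_{pp},\qquad b=H_p+\tfrac12mH_{mp}.
\]
The matrix $A$ is of class $C^2$. It is positive definite, since
$\det A=-mH_mH_{pp}-\frac14m^2H_{mp}^2>0$ by (E). Young's inequality and (E) give
$a\le2H_p^2+2m|H_m|H_{pp}$. As $H_p=j/m$, it follows from \eqref{H1} that there is
$a_0=a_0(H,I)$ with
\begin{equation}\label{eq:growth}
0<a(m,j)\le a_0(1+j^2)\qquad\text{for }(m,j)\in I\times\R.
\end{equation}

A function $\varphi$ on $\R\times[0,T]$ is called \emph{admissible} if
$\varphi-x\in C^2(\QT)$ and $\varphi_x>0$. In that case $D\varphi$ is periodic, and
$\varphi_x(\cdot,t)$ is a probability density for every $t$. We consider the
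equation
\begin{equation}\tag{Q}\label{Q}
\Tr(A(D\varphi)D^2\varphi)=\varphi_{tt}-2b\,\varphi_{xt}+a\,\varphi_{xx}=0.
\end{equation}

\begin{lem}\label{lem:potential}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $(u,m)$ is a classical solution to \eqref{MFG} or \eqref{MFGP}, then
\eqref{Q} has an admissible solution with $D\varphi=(m,mH_p(u_x,m))$.
\item Let $\varphi$ be an admissible solution to \eqref{Q}, and put $m=\varphi_x$
and $p=P(D\varphi)$. If $\intT p(\cdot,0)=0$, then there is $u\in C^2(\QT)$ with
$Du=(p,H(p,m))$, and $(u,m)$ satisfies the two differential equations
in \eqref{MFG}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ be any admissible function, with $m=\varphi_x$ and $p=P(D\varphi)$.
Differentiating $\varphi_t=mH_p(p,m)$ gives
\[
mH_{pp}\,p_t=\varphi_{tt}-(H_p+mH_{mp})\varphi_{xt},\qquad
mH_{pp}\,p_x=\varphi_{xt}-(H_p+mH_{mp})\varphi_{xx}.
\]
Since $(H(p,m))_x=H_p\,p_x+H_m\varphi_{xx}$, we obtain
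\begin{equation}\label{eq:identity}
mH_{pp}\big(p_t-(H(p,m))_x\big)=\varphi_{tt}-2b\,\varphi_{xt}+a\,\varphi_{xx}.
\end{equation}

(i) By the continuity equation, $(m,mH_p(u_x,m))$ is the gradient of a function
$\varphi$ on $\R\times[0,T]$. The difference $\varphi(x+1,t)-\varphi(x,t)$ has zero
gradient, so it equals $\intT m_0=1$. Thus $\varphi$ is admissible, and $p=u_x$.
The left side of \eqref{eq:identity} vanishes, as one sees by differentiating
$u_t=H(u_x,m)$ in $x$.

(ii) By \eqref{eq:identity}, $(p,H(p,m))$ is the gradient of a function $u$ on
$\R\times[0,T]$. As before, $u(x+1,t)-u(x,t)=\intT p(\cdot,0)=0$, so $u$ is
periodic. The Hamilton--Jacobi equation holds by construction, and the continuity
equation is $\varphi_{xt}=\varphi_{tx}$.
\end{proof}

\begin{prop}\label{prop:density}
Let $(u,m)\in C^3(\QT)\times C^2(\QT)$ solve \eqref{MFG} or \eqref{MFGP}, and let
$j=mH_p(u_x,m)$. Then $m$ and $j$ attain their maxima and minima on
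$\partial Q_T$, and $m$ takes values in $I$.
\end{prop}

\begin{proof}
The potential $\varphi$ of Lemma~\ref{lem:potential}(i) is of class $C^3$.
Differentiating \eqref{Q} in $x$ and in $t$, we find that $\zeta=m$ and $\zeta=j$
both satisfy
\[
\zeta_{tt}-2b\,\zeta_{xt}+a\,\zeta_{xx}
+(\varphi_{xx}\nabla a-2\varphi_{xt}\nabla b)\cdot D\zeta=0,
\]
where $\nabla$ is the gradient in the variables $(m,j)$. This equation is uniformly
elliptic on $\QT$, with bounded coefficients and no term of order zero. The maximum
principle gives the first claim, and also the second in the case of \eqref{MFGP}.

In the case of \eqref{MFG}, suppose that $\max m>\max m_0$. Then $m$ is not
constant, and its maximum is attained at some point $(x_0,T)$. By the strong
maximum principle and Hopf's lemma \cite[Thm.~3.5, Lem.~3.4]{GT}, $m_t(x_0,T)>0$.
But $m_x=0$ and $m_{xx}\le0$ at this point, so the continuity equation and the
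terminal condition give
\[
m_t=mH_{pp}\,u_{xx}=mH_{pp}\,g'(m)\,m_{xx}\le0.
\]
This contradiction shows that $m\le\max m_0$. Reversing the inequalities shows
that $m\ge\min m_0$.
\end{proof}

\section{Estimates on the flux}\label{sec:flux}

The next lemma is the key step. It shows that, on a boundary circle where the
density is Lipschitz, the flux is controlled by its value at any one point.

\begin{lem}\label{lem:onepoint}
Let $\varphi$ be an admissible solution to \eqref{Q} such that $\varphi_x$ takes
values in $I$, and let $s\in\{0,T\}$. Assume that
$|\varphi_{xx}(\cdot,s)|\le\Lambda$, and that $|\varphi_t(x_0,s)|\le J$ for some
$x_0$. Then $|\varphi_t(\cdot,s)|\le C$, where $C=C(a_0,\Lambda,J,T)$.
\end{lem}

\begin{proof}
We regard $L=\partial_{tt}-2b\,\partial_{xt}+a\,\partial_{xx}$ as a linear
operator, with coefficients evaluated at $D\varphi(x,t)$. We will use only its
ellipticity and the bound $a\le a_0(1+\varphi_t^2)$ from \eqref{eq:growth}. Both
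are preserved when $t$ is replaced by $T-t$, so we may take $s=0$.

Let $K=1+a_0\Lambda$ and $z(x,t)=\varphi(x,t)-\varphi(x,0)$. Then $z$ is periodic,
$z_t=\varphi_t$, and
\begin{equation}\label{eq:Lz}
|Lz|=a\,|\varphi_{xx}(x,0)|<K(1+z_t^2).
\end{equation}
Fix $\tau\in(0,T]$, depending only on $K$, $J$, and $T$, so small that
\begin{equation}\label{eq:tau}
K\tau\le1,\qquad \cos K\tau-J\sin K\tau\ge\tfrac12,
\end{equation}
and set $M_\pm=\max_{\T}(\pm z(\cdot,\tau))$. Because $\varphi_x>0$, for
$x\le y\le x+1$ we have
$z(y,\tau)-z(x,\tau)\le\int_x^y\varphi_x(\cdot,\tau)\le1$. Therefore
\begin{equation}\label{eq:osc}
M_++M_-\le1.
\end{equation}

For $0\le t\le\tau$, define the barriers
\[
\psi_\pm(t)=\frac1K\log\frac{\sin K(\tau-t)+e^{KM_\pm}\sin Kt}{\sin K\tau}.
\]
The argument of the logarithm is positive and solves $y''=-K^2y$. Hence
\[
\psi_\pm''=-K\big(1+(\psi_\pm')^2\big),\qquad
\psi_\pm(0)=0,\qquad \psi_\pm(\tau)=M_\pm.
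\]
The function $\pm z-\psi_\pm$ is nonpositive at $t=0$ and at $t=\tau$. At an
interior maximum in $\T\times(0,\tau)$ we would have $\pm z_t=\psi_\pm'$, and then
\eqref{eq:Lz} would give the contradiction
\[
0\ge L(\pm z-\psi_\pm)=\pm Lz+K(1+z_t^2)>0.
\]
So $\pm z\le\psi_\pm$ in $\T\times[0,\tau]$, with equality at $t=0$. It follows
that $\pm z_t(\cdot,0)\le\psi_\pm'(0)$, that is,
\begin{equation}\label{eq:key}
\cos K\tau\pm\varphi_t(x,0)\sin K\tau\le e^{KM_\pm}\qquad\text{for all }x\in\T.
\end{equation}

We use \eqref{eq:key} twice. At $x=x_0$, together with \eqref{eq:tau}, it gives
$e^{KM_\pm}\ge\frac12$ for both signs. By \eqref{eq:osc}, we deduce that
$e^{KM_\pm}\le e^Ke^{-KM_\mp}\le2e^K$. At an arbitrary $x$, \eqref{eq:key} now
gives $|\varphi_t(x,0)|\le2e^K/\sin K\tau$.
\end{proof}

\begin{prop}\label{prop:flux}
In the setting of Proposition~\ref{prop:density}, $|j|\le C_1$ in $\QT$, where
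$C_1=C_1(H,I,\Lambda,T)$. In particular, $C_1$ does not depend on $g$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:density}, it suffices to bound $j$ on $\partial Q_T$. Let
$J=\max_{\mu\in I}|\mu H_p(0,\mu)|$. For each $s$, the periodic function
$u(\cdot,s)$ has a critical point, and $|j|\le J$ there. So
Lemma~\ref{lem:onepoint} bounds $j(\cdot,0)$. In the case of \eqref{MFGP} it also
bounds $j(\cdot,T)$, and we are done.

In the case of \eqref{MFG}, suppose that $j$ attains its maximum over $\QT$ at
$(x_0,T)$. At this point $j_x=0$ and $j_t\ge0$. Equation \eqref{Q} reads
$j_t-2bj_x+am_x=0$, so $m_x\le0$. Hence $u_x=g'(m)m_x\le0$, and
$j\le mH_p(0,m)\le J$. In the same way, a minimum of $j$ attained at $t=T$ is at
least $-J$.
\end{proof}

\section{Existence of classical solutions}\label{sec:existence}

We use three standard results. The first two are usually stated for smooth domains
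in the plane. They apply to $Q_T$ because the map
$(x,t)\mapsto(1+t)(\cos2\pi x,\sin2\pi x)$ takes it onto an annulus and introduces
no term of order zero in the equation.

\begin{enumerate}[label=(\alph*)]
\item \emph{Linear Schauder theory} \cite[Thms.~3.7, 6.6, 6.14, 6.19]{GT}. Let
$\beta\in(0,1)$, and let $B$ be a symmetric matrix field on $\QT$ with
$B\ge N^{-1}\mathrm{Id}$ and $\|B\|_{0,\beta}\le N$. For
$h\in C^{2,\beta}(\partial Q_T)$, there is a unique $v\in C^2(\QT)$ with
$\Tr(BD^2v)=0$ in $Q_T$ and $v=h$ on $\partial Q_T$. It satisfies
$\|v\|_{2,\beta}\le C(\beta,N,T)\|h\|_{2,\beta}$. If $B\in C^{1,\beta}$ and
$h\in C^{3,\beta}$, then $v\in C^{3,\beta}(\QT)$.

\item \emph{H\"older estimate for the gradient} \cite[Thm.~13.7]{GT}. Let
$\mathcal K\subset(0,\infty)\times\R$ be compact. If $\varphi$ is an admissible
solution to \eqref{Q}, $D\varphi$ takes values in $\mathcal K$, and
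$|\varphi_{xx}|\le N$ on $\partial Q_T$, then $\|D\varphi\|_{0,\beta}\le C$. Here
$\beta\in(0,1)$ and $C$ depend only on $A$, $\mathcal K$, $N$, and $T$. (The cited
theorem is applied to $\varphi-x-\varphi(0,0)$, after $A$ has been modified away
from $\mathcal K$ so as to be $C^1$ and positive definite on $\R^2$.)

\item \emph{The Leray--Schauder alternative} \cite[\S6]{GD}. Let $U$ be a bounded
open subset of a Banach space $X$, with $0\in U$. Let $\Phi:\overline U\to X$ be
continuous, with relatively compact image. If $w\ne\sigma\Phi(w)$ for all
$w\in\partial U$ and $\sigma\in(0,1)$, then $\Phi$ has a fixed point in
$\overline U$.
\end{enumerate}

For $f\in C(\T)$, we denote by $Sf$ the unique function in $C^2(\T)$ with
$(Sf)''=f-\intT f$ and $Sf(0)=0$. The linear map $S$ is bounded from
$C^{k,\beta}(\T)$ to $C^{k+2,\beta}(\T)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the map.} For $R>0$, to be chosen in Step~3, let
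\[
U=\big\{w\in C^2(\QT):\ \|w\|_{C^2}<R,\ \ \min(1+w_x)>\underline m/2\big\}.
\]
This set is open and bounded, and it contains $0$. Given $w\in\overline U$, put
\[
\varphi=x+\lambda t+w,\qquad m=\varphi_x=1+w_x,\qquad p=P(D\varphi),
\]
where $\lambda\in\R$ is determined by
\begin{equation}\label{eq:lambda}
\intT p(\cdot,0)=\intT P\big(m(x,0),\lambda+w_t(x,0)\big)\,dx=0.
\end{equation}
This integral is continuous and strictly increasing in $\lambda$. It has the sign
of $\lambda$ when $|\lambda|>\|w_t\|_\infty+\|mH_p(0,m)\|_\infty$, because $P(m,j)$
has the sign of $j-mH_p(0,m)$. So $\lambda$ exists, is unique, and is bounded on
$\overline U$. Being unique and bounded, it depends continuously on $w$. Next, let
\[
F=\begin{cases}
m_T' & \text{for \eqref{MFGP}},\\[2pt]
p(\cdot,T)/g'(m(\cdot,T)) & \text{for \eqref{MFG}},
\end{cases}
\]
and define $\Phi(w)$ to be the solution $v$ of the linear Dirichlet problem
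\begin{equation}\label{eq:linear}
\Tr(A(D\varphi)D^2v)=0\ \text{ in }Q_T,\qquad
v(\cdot,0)=S(m_0'),\qquad v(\cdot,T)=SF.
\end{equation}

As $w$ ranges over $\overline U$, the gradient $D\varphi$ stays in a compact subset
of $(0,\infty)\times\R$, and $A(D\varphi)$ and $F$ stay bounded in $C^1$. By (a),
$\Phi(\overline U)$ is bounded in $C^{2,\alpha}(\QT)$, and so it is relatively
compact in $C^2(\QT)$. If $w_n\to w$ in $\overline U$, then every $C^2$ limit point
of $\Phi(w_n)$ solves \eqref{eq:linear}, and therefore equals $\Phi(w)$. Thus
$\Phi$ is continuous.

\medskip\noindent
\textbf{Step 2: fixed points are solutions.} Suppose that $w\in\overline U$ and
$w=\sigma\Phi(w)$, with $0<\sigma\le1$. Then $w\in C^{2,\alpha}$, so $A(D\varphi)$
and $F$ are in $C^{1,\alpha}$, and (a) gives $w\in C^{3,\alpha}(\QT)$. Since
$D^2\varphi=D^2w$, the admissible function $\varphi$ solves \eqref{Q}. By
\eqref{eq:lambda} and Lemma~\ref{lem:potential}(ii), there is $u$ with
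$Du=(p,H(p,m))$ such that $(u,m)$ satisfies the two differential equations. This
formula for $Du$ shows that $(u,m)\in C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$.

Differentiating the boundary conditions in \eqref{eq:linear} twice, we get
\begin{equation}\label{eq:bc}
m_x(\cdot,0)=\sigma m_0',\qquad m_x(\cdot,T)=\sigma\Big(F-\intT F\Big).
\end{equation}
As $m(\cdot,t)$ has mass $1$, it follows that $m(\cdot,0)=1-\sigma+\sigma m_0$. For
\eqref{MFGP}, it follows likewise that $m(\cdot,T)=1-\sigma+\sigma m_T$. For
\eqref{MFG}, we multiply the second identity in \eqref{eq:bc} by $g'(m)$ to obtain
\[
(g(m))_x=\sigma u_x-\sigma g'(m)\intT F\qquad\text{at }t=T.
\]
Integrating over $\T$ and using $g'>0$, we find that $\intT F=0$. So, after adding
a constant to $u$, we have $u(\cdot,T)=g(m(\cdot,T))/\sigma$.

In both cases, $(u,m)$ solves the original problem with the data $m_0$, $m_T$, $g$
replaced by
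\begin{equation}\label{eq:sigmadata}
1-\sigma+\sigma m_0,\qquad 1-\sigma+\sigma m_T,\qquad g/\sigma.
\end{equation}

\medskip\noindent
\textbf{Step 3: existence.} Let $w$ and $\sigma$ be as in Step~2. All constants in
this step are independent of $w$, $\sigma$, and $R$. The data \eqref{eq:sigmadata}
satisfy (M) and (G), and they satisfy \eqref{eq:data} with the same $I$ and
$\Lambda$. By Propositions~\ref{prop:density} and~\ref{prop:flux}, $D\varphi$ takes
values in $\mathcal K=I\times[-C_1,C_1]$. Hence $F$ is bounded, and \eqref{eq:bc}
bounds $\varphi_{xx}$ on $\partial Q_T$. By (b), $\|D\varphi\|_{0,\beta}\le C$ for
some $\beta\in(0,1)$. Thus $A(D\varphi)$ is uniformly positive definite, and
$A(D\varphi)$ and $F$ are bounded in $C^{0,\beta}$. Applying (a) to
\eqref{eq:linear}, we conclude that
\[
\|w\|_{C^2}\le\|\Phi(w)\|_{2,\beta}\le C_2 .
\]
We choose $R>C_2$. Since also $1+w_x=m\ge\underline m$, the function $w$ lies in
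$U$, and so not on $\partial U$. By (c), $\Phi$ has a fixed point. By Step~2 with
$\sigma=1$, this fixed point gives a solution in
$C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$.

\medskip\noindent
\textbf{Step 4: uniqueness.} Let $(u^1,m^1)$ and $(u^2,m^2)$ be classical solutions
to the same problem, and write $\bar u=u^1-u^2$ and $\bar m=m^1-m^2$. Let $H^i$ and
$j^i$ be the values of $H$ and $mH_p$ at $(u^i_x,m^i)$. Then
\begin{align*}
\frac{d}{dt}\intT\bar u\,\bar m\,dx
&=\intT\big[(H^1-H^2)\,\bar m-(j^1-j^2)\,\bar u_x\big]\,dx\\
&=-\intT\int_0^1\big(mH_{pp}\,\bar u_x^2+mH_{mp}\,\bar u_x\bar m-H_m\,\bar m^2\big)
\,d\theta\,dx,
\end{align*}
where the coefficients are evaluated at
$(p,m)=\theta(u^1_x,m^1)+(1-\theta)(u^2_x,m^2)$. By (E), the last integrand is a
positive definite quadratic form in $(\bar u_x,\bar m)$. On the other hand,
$\intT\bar u\,\bar m$ vanishes at $t=0$. It is nonnegative at $t=T$, because either
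$\bar m(\cdot,T)=0$ or $g$ is increasing. Hence $\bar u_x=\bar m=0$ in $\QT$. Then
$\bar u_t=H^1-H^2=0$, so $\bar u$ is constant. For \eqref{MFG}, the terminal
condition forces this constant to be zero.
\end{proof}

\end{document}
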